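\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Wc}{W^\circ}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Exact Bahadur--Kiefer asymptotics for sample quantiles\\ of stabilizing scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the remainder in the Bahadur representation for exponentially stabilizing scores of a Poisson process. The uniform remainder is almost surely $O(n^{-3/4}\log n\,(\log\log n)^{1/4})$ for every stabilization exponent, and an example attains this order. Under a condition on ties we obtain Kiefer's rates with exact constants, both uniformly and at a fixed level. The constants involve the mean multiplicity of a score. All conditions hold automatically for positive homogeneous stabilizing scores, such as nearest neighbor distances and Voronoi cell volumes.
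\end{abstract}

\section{Introduction}

Take $n$ iid observations with distribution function $F$, density $f$ and $p$-quantile $\psi_p$. Let $\wh F_n$ and $\wh\psi_{p,n}$ be the empirical counterparts of $F$ and $\psi_p$. For $0<p_0\le p_1<1$ put
\begin{equation}\label{E:Rem}
R_n(p)=f(\psi_p)(\wh\psi_{p,n}-\psi_p)-(p-\wh F_n(\psi_p)),\qquad \Delta_n=\sup_{p\in[p_0,p_1]}|R_n(p)|.
\end{equation}
For smooth positive $f$, Bahadur \cite{Bah} bounded $R_n(p)$ by $n^{-3/4}$ times logarithmic factors. Kiefer \cite{K67,K70} found the exact almost sure orders, with constants. They are $n^{-3/4}(\log\log n)^{3/4}$ at a fixed level and $n^{-3/4}(\log n)^{1/2}(\log\log n)^{1/4}$ uniformly. Deheuvels and Mason \cite{DM} proved an almost sure asymptotic equivalent for the uniform remainder, and Einmahl \cite{Ein} gave a short proof. Uniform spacings are treated in \cite{BDEM}.

For time series, Babu and Singh \cite{BS} obtained Kiefer's orders under $\varphi$-mixing. Under exponential strong mixing they obtained the same orders multiplied by $(\log n)^{1/2}$. Wu \cite{Wu} studied linear and nonlinear processes, and Kulik \cite{Kul} reached Kiefer's uniform order for weakly dependent linear processes.

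Krebs \cite{Kre} brought the problem to stochastic geometry. There the sample consists of the scores of the points of a Poisson process in a cube of volume $n$ in $\R^d$. The scores are stabilizing in the sense of Penrose and Yukich \cite{PY}, with a radius whose tail decays like $\exp(-cs^\alpha)$. The main result \cite[Theorem 3.1]{Kre} is
\begin{equation}\label{E:Krebs}
\Delta_n=O_{a.s.}\big(n^{-3/4}(\log n)^{\gamma+3d/(4\alpha)}\big),
\end{equation}
with $\gamma=5/4$ in general and $\gamma=3/4$ under a second density assumption. In the usual case $\alpha=d$, the powers of $\log n$ are $2$ and $3/2$. We know of no later improvement.

In this paper we find the true size of the remainder. Without the second density assumption, and for all $d$ and $\alpha$, we prove
\[
\Delta_n=O_{a.s.}\big(n^{-3/4}\log n\,(\log\log n)^{1/4}\big).
\]
This is the order known from \cite{BS} for exponentially mixing sequences, and we show that it is attained by a score with $\alpha=d$. We also show that no score has a smaller uniform remainder than Kiefer's.

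What happens between these extremes depends on the clustering of nearly equal scores. If the mean cluster size at level $p$ has a continuous limit $\theta(p)$, we obtain analogues of the theorems of Kiefer and of Deheuvels and Mason, with $\theta$ entering the constants. In particular, at a fixed level all powers of $\log n$ disappear. This applies to every positive homogeneous score that stabilizes exponentially. The factor $\theta$ is visible in simple examples: for nearest neighbor distances in the plane, $\theta(p)=1+(1-p)^{1/3+\sqrt3/(2\pi)}$.

Several of our tools come from elsewhere. The reduction to oscillations of the empirical process, and the device of freezing that process on short ranges of levels, are taken from the iid theory \cite{K70,DM,Ein}. Laplace transforms are controlled by the inductive form of the cluster expansion due to Dobrushin \cite{Dob}; see \cite{ERS} for cumulant methods for stabilizing functionals. For homogeneous scores we separate size from shape, as in the Gamma-type results of \cite{MZ}. The exponent $\alpha$ is eliminated by a multiscale bound on the number of points with a large radius of stabilization (Lemma~\ref{L:Multi}). Its averaging step uses H\"older's inequality as in \cite{Jan}. Related Gaussian concentration bounds for finitary codings appear in \cite{CGT}.

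We use the following notation. Let $d\ge1$, let $\mathbf N$ be the space of locally finite subsets of $\R^d$, and let $\cP$ be a unit-rate Poisson process on a complete probability space. Under $\p^0$, with expectation $\E^0$, a point is added to $\cP$ at the origin. The closed Euclidean ball is $B(y,s)$, volume and length are $|\cdot|$, and $w_d=|B(0,1)|$. The number of points of $\cP$ in $A$ is $\cP(A)$. A \emph{cell} is a cube $z+[0,1)^d$ with $z\in\Z^d$. Deterministic positive constants $c,C$ may change from line to line. Finally,
\[
b_n=(2\log\log n)^{1/2},\qquad h_n=b_n/\sqrt n .
\]

Section~\ref{S:Model} describes the model and its local variances. Section~\ref{S:Main} contains the main results and examples, and Section~\ref{S:App} gives an application. The proofs are in Sections~\ref{S:PfModel} and~\ref{S:PfMain}. They use two lemmas from Section~\ref{S:Aux}, which are independent of the rest.

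\section{Scores, quantiles and local variances}\label{S:Model}

A score is a measurable real function $\xi(y,M)$ of $M\in\mathbf N$ and $y\in M$ that is invariant under joint translations. We abbreviate $\xi(y)=\xi(y,\cP)$. Call $y$ \emph{$s$-stable} in $M$ if
\[
\xi(y,M')=\xi(y,M)\quad\text{for all } M'\in\mathbf N \text{ with } M'\cap B(y,s)=M\cap B(y,s).
\]
This property depends only on $M\cap B(y,s)$ and persists when $s$ increases. Its negation defines a projection of a Borel set, so it is universally measurable. We assume exponential stabilization: for some $\alpha>0$,
\begin{equation}\tag{S}\label{S}
\p^0(0\text{ is not $s$-stable})\le \phi(s):=C_{stab}\exp(-c_{stab}s^\alpha),\qquad s>0.
\end{equation}
This is the usual notion. The defining display in \cite{Kre} mentions only the insertion of points, but the proofs there also delete and resample points outside the ball, and so use the present form.

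Let $F(x)=\p^0(\xi(0)\le x)$, with quantiles $\psi_p$. As in \cite{Kre}, we assume that $F$ has a derivative $f$ on an open interval $\mathfrak P\supseteq[\psi_{p_0},\psi_{p_1}]$ and that
\begin{equation}\tag{D}\label{D}
\inf_{\mathfrak P}f>0,\qquad \sup_{\mathfrak P}|f'|<\infty .
\end{equation}
The second density assumption of \cite{Kre}, which we need only for a side result, reads
\begin{equation}\tag{E}\label{E}
\xi(0,\cP\cup\{0,Y\})\text{ has a bounded density on }\mathfrak P,
\end{equation}
where $Y$ is uniform on $B(0,\sqrt d)$ and independent of $\cP$.

We use the estimator of \cite{Kre}. Let $W_n$ be the centered cube of volume $n$, and let $r_n=(c^*\log n)^{1/\alpha}$ with $c^*\ge4/c_{stab}$. Let $\Wc_n$ be the centered cube of side $n^{1/d}-2r_n$, and put $M_n=\cP(\Wc_n)$. Then
\[
\wh F_n(x)=\frac1{M_n}\sum_{y\in\cP\cap\Wc_n}\1{\xi(y,\cP\cap W_n)\le x},\qquad \wh\psi_{p,n}=\inf\{x:\wh F_n(x)\ge p\}.
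\]
From now on $R_n(p)$ and $\Delta_n$ denote the quantities \eqref{E:Rem} for this estimator. Finitely many $n$ play no role. We therefore set $\Wc_n=\emptyset$ for small $n$, so that these sets increase and $|\Wc_n\setminus\Wc_m|\le C(n-m)$ for $0\le m\le n$.

It is convenient to pass to the uniform scale $U(y)=F(\xi(y))$. Fix a compact interval $J\subset F(\mathfrak P)$ whose interior contains $[p_0,p_1]$. Let $\cI$ consist of the intervals $(s,t]$ and $[0,t]$ with $s,t\in J$. For $I\in\cI$ we have $\p^0(U(0)\in I)=|I|$. For a bounded Borel set $A$ define
\[
g_I=\mathbf 1_I-|I|,\qquad S(A,I)=\sum_{y\in\cP\cap A}g_I(U(y)),\qquad S_n(I)=S(\Wc_n,I),\qquad S_n(t)=S_n([0,t]).
\]
Under $\p^0$, let $\nu=\#\{y\in\cP:\xi(y)=\xi(0)\}\ge1$ be the multiplicity of the typical score.

\begin{proposition}[Local variances]\label{P:Var}
Assume \eqref{S} and \eqref{D}.
\begin{itemize}
\item[(i)] The limit $v(I)=\lim_n n^{-1}\V S_n(I)$ exists for every $I\in\cI$. The function $\sigma(t)=v([0,t])^{1/2}$ is continuous and strictly positive on $J$.
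\item[(ii)] For all sufficiently short $I\in\cI$,
\[
\E^0[\nu\1{U(0)\in I}]-C|I|^{3/2}\le v(I)\le C|I|\log(1/|I|).
\]
\item[(iii)] If \eqref{E} holds, then also $v(I)\le C|I|(\log(1/|I|))^{d/\alpha}$ for such $I$.
\end{itemize}
\end{proposition}

For independent scores, $v(I)/|I|$ would tend to $1$ as $I$ shrinks. In general this quotient measures the mean size of a cluster of nearly equal scores. Our \emph{tie condition} asks that it has a limit: for some continuous $\theta\colon J\to[1,\infty)$,
\begin{equation}\tag{T}\label{T}
\frac{v((s,t])}{t-s}-\theta(t)\to0\quad\text{as } t-s\downarrow0,\text{ uniformly in } s,t\in J.
\end{equation}

\section{Main results}\label{S:Main}

The first theorem gives the best bounds that follow from stabilization and smoothness.

\begin{theorem}[Sharp uniform Bahadur representation]\label{T:Sharp}
Assume \eqref{S} and \eqref{D}.
\begin{itemize}
\item[(i)] We have
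\[
\Delta_n=O_{a.s.}\big(n^{-3/4}\log n\,(\log\log n)^{1/4}\big).
\]
For fixed $p\in[p_0,p_1]$ we have $R_n(p)=O_{a.s.}(n^{-3/4}(\log n)^{1/2}(\log\log n)^{3/4})$.
\item[(ii)] If \eqref{E} holds, then also $\Delta_n=O_{a.s.}(n^{-3/4}(\log n)^{1/2+d/(2\alpha)}(\log\log n)^{1/4})$.
\item[(iii)] If $p_0<p_1$, then almost surely
\[
\limsup_{n\to\infty}\frac{n^{3/4}\Delta_n}{(\log n)^{1/2}(2\log\log n)^{1/4}}\ge\max_{p\in[p_0,p_1]}\sigma(p)^{1/2}>0 .
\]
\item[(iv)] In every dimension there is a score that satisfies \eqref{S} with $\alpha=d$, is uniformly distributed on $[0,1]$, and has, for all $p_0<1/2<p_1$,
\[
\limsup_{n\to\infty}\frac{n^{3/4}\Delta_n}{\log n\,(\log\log n)^{1/4}}>0\quad a.s.
\]
\end{itemize}
\end{theorem}

Parts (i) and (ii) improve both cases of \eqref{E:Krebs} for all $d$ and $\alpha$. By (iv), the uniform bound in (i) is optimal for every $\alpha\le d$. Part (ii) adds something only when $\alpha>d$, and in that range we make no claim of optimality.

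Under the tie condition the remainder can be described exactly.

\begin{theorem}[Exact asymptotics]\label{T:Exact}
Assume \eqref{S}, \eqref{D} and \eqref{T}.
\begin{itemize}
\item[(i)] If $p_0<p_1$, then almost surely
\begin{gather}
\lim_{n\to\infty}\ \Big(\frac n{\log n}\Big)^{1/2}\frac{\Delta_n}{\sup_{p\in[p_0,p_1]}\big(\theta(p)|\wh F_n(\psi_p)-p|\big)^{1/2}}=1,\label{E:Ratio}\\
\limsup_{n\to\infty}\frac{n^{3/4}\Delta_n}{(\log n)^{1/2}(2\log\log n)^{1/4}}=\max_{p\in[p_0,p_1]}\big(\theta(p)\sigma(p)\big)^{1/2}.\label{E:Limsup}
\end{gather}
\item[(ii)] For each $p\in[p_0,p_1]$ and either choice of sign, almost surely
\[
\limsup_{n\to\infty}\ \pm\Big(\frac n{\log\log n}\Big)^{3/4}R_n(p)=2^{5/4}3^{-3/4}\big(\theta(p)\sigma(p)\big)^{1/2}.
\]
\end{itemize}
\end{theorem}

Substituting $\theta=1$ and $\sigma^2(p)=p(1-p)$ gives back the iid constants of \cite{K67,K70,DM}.

\subsection{The density and tie conditions for homogeneous scores}

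Densities of geometric scores are rarely explicit, and in \cite{Kre} they are examined case by case. For scores that respect scaling, no such work is necessary.

\begin{theorem}[Homogeneous scores]\label{T:Hom}
Assume \eqref{S} and $\p^0(\xi(0)>0)=1$. Suppose that, for some $\gamma>0$, $\xi(ty,tM)=t^\gamma\xi(y,M)$ for all $t>0$. Then $F$ has a strictly positive, continuously differentiable density on $(0,\infty)$. Conditions \eqref{D} and \eqref{T} hold for all $0<p_0\le p_1<1$, and $\theta$ is the continuous version of
\[
\theta(p)=\E^0[\,\nu\mid\xi(0)=\psi_p\,].
\]
In particular, Theorem~\ref{T:Exact} applies.
\end{theorem}

\emph{Nearest neighbors.} The distance to the $k$th nearest neighbor and the sum of the distances to the $k$ nearest neighbors are homogeneous of order one. They satisfy \eqref{S} with $\alpha=d$. (Here and below, a score is set to zero on configurations where it is undefined or infinite.)

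For $k=1$ we have $F(x)=1-e^{-w_dx^d}$. Almost surely, two points share a score only if they are mutual nearest neighbors. Given that the origin has nearest neighbor $y$ at distance $x$, this happens exactly when $B(y,x)\setminus B(0,x)$ contains no point. Hence, for a unit vector $e$,
\[
\theta(p)=1+(1-p)^{a_d},\qquad a_d=|B(e,1)\setminus B(0,1)|/w_d,\qquad a_2=\frac13+\frac{\sqrt3}{2\pi}.
\]
So the iid form of \eqref{E:Ratio}, with $\theta=1$, fails for this score.

\emph{Poisson--Voronoi cells.} The volume of the Voronoi cell is homogeneous of order $d$. For $d\ge2$, its surface area is homogeneous of order $d-1$. Both satisfy \eqref{S} with $\alpha=d$; see \cite{PY,Pen}. Their sample quantiles therefore have exactly Kiefer's rates.

\section{Applications}\label{S:App}

A pointwise law of the iterated logarithm for $\wh\psi_{p,n}$ is given in \cite[Theorem 4.3]{Kre}. It assumes a non-degenerate add-one cost, together with either stronger stabilization or a larger $c^*$. These assumptions can be dropped, and the law holds uniformly.

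\begin{cor}[Uniform LIL for quantiles]
Assume \eqref{S} and \eqref{D}. Then almost surely
\[
\limsup_{n\to\infty}\frac{\sqrt n}{\sqrt{2\log\log n}}\sup_{p\in[p_0,p_1]}|\wh\psi_{p,n}-\psi_p|=\max_{p\in[p_0,p_1]}\frac{\sigma(p)}{f(\psi_p)}>0 .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{T:Sharp}(i) and \eqref{E:Fhat} below, $\wh\psi_{p,n}-\psi_p=-S_n(p)/(M_nf(\psi_p))+o(n^{-1/2})$ uniformly in $p$. Since $M_n\sim n$, the claim follows from Proposition~\ref{P:LIL}(i) with $w(p)=1/f(\psi_p)$.
\end{proof}

\section{Proof of the result in Section~\ref{S:Model}}\label{S:PfModel}

We use the Mecke formula \cite[Theorem 4.4]{LP} throughout. Call two distinct points $x,y$ \emph{linked} if at least one of them is not $\|x-y\|/3$-stable. Under $\p^0$, let $\Pi$ consist of the origin and the points linked to it.

In $\cP\cup\{0,y\}$, the points $0$ and $y$ are linked with probability at most $2\phi(\|y\|/3)$, because neither of the two relevant balls contains the other point. Hence
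\begin{equation}\label{E:Far}
\E^0\#(\Pi\setminus B(0,s))\le Ce^{-cs^\alpha}.
\end{equation}
Combine this with the Poisson tail of $\cP(B(0,s))$ for $w_ds^d=k/2$. We get $\p^0(\#\Pi>k)\le C\exp(-ck^\beta)$, where $\beta=\min(1,\alpha/d)$. In particular $\#\Pi$ has all moments. Splitting at $k=C(\log(e/|I|))^{1/\beta}$ gives
\begin{equation}\label{E:Omega}
\E^0[\#\Pi\,\1{U(0)\in I}]\le C\omega(|I|),\qquad \omega(h):=h(\log(e/h))^{1/\beta}.
\end{equation}
The central quantity is
\[
\kappa(I)=\E^0\big[\1{U(0)\in I}\,\#\{y\in\Pi:U(y)\in I\}\big].
\]

\begin{proof}[Proof of Proposition~\ref{P:Var}]
\emph{Step 1: covariances.} Let $g,g'$ be bounded by $2$ and centered under the law of $U(0)$. Write $S(A,g)=\sum_{y\in\cP\cap A}g(U(y))$. Then
\begin{equation}\label{E:Mecke}
\Cov(S(A,g),S(A,g'))=|A|\,\E^0[gg'(U(0))]+\int|A\cap(A-y)|\,c(y)\,dy,
\end{equation}
where $c(y)=\E[g(U(0))g'(U(y))]$ is computed in $\cP\cup\{0,y\}$. If $0$ and $y$ are not linked, their scores are determined by disjoint balls. Independence and centering therefore give
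\begin{equation}\label{E:c}
c(y)=\E[g(U(0))g'(U(y));\ 0,y\text{ linked}]+e_g(y)e_{g'}(y),
\end{equation}
where $e_g(y)=\E^0[g(U(0));\ 0\text{ is not $\|y\|/3$-stable}]$. Thus $|c(y)|\le C\phi(\|y\|/3)$. Also $|e_{g_I}(y)|\le\min(2|I|,\phi(\|y\|/3))$. From \eqref{E:Omega} we obtain
\begin{equation}\label{E:Cross}
|\Cov(S(A,I),S(A,g'))|\le C|A|\,\omega(|I|).
\end{equation}

Now take $g=g'=g_I$ and put
\[
v(I)=\E^0g_I(U(0))^2+\int c,\qquad \bar v(I)=\E^0g_I(U(0))^2+\int|c| .
\]
The same estimates show that
\begin{equation}\label{E:vbar}
\V S(A,I)\le|A|\,\bar v(I),\qquad \bar v(I)\le C\omega(|I|).
\end{equation}
We have $|\Wc_n\setminus(\Wc_n-y)|\le C\|y\|n^{1-1/d}$. Splitting the integral in \eqref{E:Mecke} at $\|y\|=(\log n)^{2/\alpha}$ gives
\begin{equation}\label{E:VarApprox}
|\V S_n(I)-nv(I)|\le Cn^{1-1/d}\big((\log n)^{2/\alpha}\bar v(I)+n^{-2}\big).
\end{equation}
So $v(I)$ is the asserted limit. Since $\sqrt v$ obeys the triangle inequality, $\sigma$ is continuous.

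Expand $g_I=\mathbf 1_I-|I|$ in \eqref{E:c}. The product of the two indicators, together with the diagonal term, contributes $\kappa(I)$. By symmetry and Cauchy--Schwarz, the remaining linked terms are $O(|I|^{3/2})$. So is $\int e_{g_I}^2$. Hence
\begin{equation}\label{E:kappa}
v(I)=\kappa(I)+O(|I|^{3/2}),\qquad \bar v(I)=\kappa(I)+O(|I|^{3/2}).
\end{equation}
The law of $U(0)$ has no atom in $J$. By independence, two points that are not linked almost surely do not share a value in $J$. This proves the lower bound in (ii).

\emph{Step 2: upper bounds.} Put $h=|I|$, $\ell=\log(1/h)$ and $\rho=(C_1\ell)^{1/\alpha}$. Let $Q$ be a cell and $B$ the concentric cube of side $2\rho+1$. Let $N_A$ count the points of $\cP\cap A$ with $U\in I$. For large $C_1$, \eqref{E:Far} gives
\begin{equation}\label{E:Local}
\kappa(I)\le\E[N_QN_B]+Ch^2.
\end{equation}
Under \eqref{E}, the Mecke formula gives $\E N_Q^2\le Ch$. Covering $B$ by $O(\rho^d)$ cells and using Cauchy--Schwarz proves (iii).

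For (ii), let $s$ be the power of two in $[\ell^{1/d},2\ell^{1/d})$. Fix an integer $q>\max(1,d/\alpha)$. For small $h$, the side of $B$ is less than $s^q$. Consider the following events.
\begin{itemize}
\item[(a)] More than $C_2\ell$ points of $\cP\cap B$ are not $s$-stable.
\item[(b)] Some point of $\cP\cap B$ has more than $C_2\ell$ points within distance $2s$.
\item[(c)] Two $s$-stable points of $\cP\cap B$ at distance greater than $2s$ both have $U\in I$.
\end{itemize}
Take $C_2$ large. Event (a) has probability $O(h^2)$ by Lemma~\ref{L:Multi}. Event (b) has probability at most $|B|h^2$ by the Poisson tail bound. Event (c) has probability at most $|B|^2h^2$ by independence. Outside these events, $N_B\le2C_2\ell$. H\"older's inequality now gives
\[
\E[N_QN_B]\le2C_2\ell h+C\big(\E\cP(B)^8\big)^{1/4}(|B|^2h^2)^{3/4}\le Ch\ell,
\]
since $|B|$ is bounded by a power of $\ell$. With \eqref{E:kappa} and \eqref{E:Local}, this proves (ii).

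\emph{Step 3: positivity.} Let $D_x$ be the add-one cost operator, and let $\pi_k$ be the projection onto the $k$th Poisson chaos. Put $\|G\|_*^2=\sum_{k\ge0}(k+1)^{-1}\E(\pi_kG)^2$. This defines a norm on $L^2$ with $\|G\|_*\le\|G\|_2$. The Fock space identity \cite[Chapter 18]{LP},
\[
\V G=\sum_{k\ge1}\frac1{k!}\int(\E D_{x_1}\cdots D_{x_k}G)^2\,dx_1\cdots dx_k,
\]
can be written as $\V G=\int\|D_xG\|_*^2\,dx$.

Let $\mathfrak D_x$ be the total change of $\sum_{y}g_{[0,t]}(U(y))$ caused by adding $x$. Only $x$ and the points linked to it contribute. Thus $\mathfrak D_x\in L^2$. If $B(x,s)\subseteq\Wc_n$, then $D_xS_n(t)$ differs from $\mathfrak D_x$ by at most the number of points linked to $x$ outside $B(x,s)$. This number tends to zero in $L^2$ as $s\to\infty$. Consequently $\sigma^2(t)\ge\|\mathfrak D_0\|_*^2$. But $\mathfrak D_0$ takes values in $\Z-t$, and $0<t<1$. So $\mathfrak D_0$ never vanishes, and $\sigma(t)>0$.
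\end{proof}

\section{Proofs of the results in Section~\ref{S:Main}}\label{S:PfMain}

For a large integer $N$ set $\Lambda=(\log N)^{3+1/\beta}$. \emph{Eventually} means almost surely for all large powers of two $N$. If only $n$ is specified, $N$ is the power of two with $N/2<n\le N$.

We use the following consequences of Section~\ref{S:PfModel}, mostly without comment. For large $N$ and all $I\in\cI$,
\[
v(I)\le\bar v(I)\le\Lambda(|I|+1/N),\qquad \V(S_n(I)-S_m(I))\le C(n-m)\bar v(I).
\]
For short $I$ we have $v(I)\ge|I|/2$. Moreover $\V S_n(I)\sim nv(I)$, uniformly over short $I$ with $|I|\ge1/n$. Under \eqref{T}, also $\bar v(I)\le C|I|$.

\subsection{Fluctuations of the empirical distribution function}

Let $\rho=(\log N)^{2/\alpha}$. For $A\subseteq W_N$, define the truncated sum $\wt S(A,I)$ by keeping only the points that are $\rho$-stable and lie in a cell with at most $\log N$ points. A tilde on a linear combination means that each term is truncated.

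Let $\Omega_N$ be the event that no point of $W_N$ is discarded. Then $\p(\Omega_N^c)=O(N^{-q})$ for every $q$. So almost surely, for all large integers $N$, we have $\wt S(A,I)=S(A,I)$ for all $A\subseteq W_N$ and all $I$. Also $\|\wt S(A,I)-S(A,I)\|_2=O(N^{-q})$ uniformly, since the difference is at most $\cP(W_N)\mathbf 1_{\Omega_N^c}$.

Call $V$ \emph{admissible} for $(A,I)$ if $V\ge\max(N^{1/4},|A||I|/\Lambda)$.

\begin{proposition}\label{P:Laplace}
For $k=1,2$ let $A_k\subseteq W_N$ and $I_k\in\cI$. Let $V_k$ be admissible for $(A_k,I_k)$, and let $|\lambda_k|\le\log N$. Then $Z=\sum_k\lambda_kS(A_k,I_k)/\sqrt{V_k}$ satisfies, uniformly,
\begin{equation}\label{E:Laplace}
\log\E e^{\wt Z}=\tfrac12\V Z+O(N^{-1/9}).
\end{equation}
In particular, if $V\ge\V S(A,I)$ is admissible and $N$ is large, then
\begin{equation}\label{E:Tail}
\p\big(|\wt S(A,I)|\ge x\sqrt V\big)\le3e^{-x^2/2},\qquad0\le x\le\log N.
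\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:Cluster} to the contributions of the cells, with $D\le C\rho^d$, $b=\log N$ and $\mu_k\le2|A_k||I_k|\le2\Lambda V_k$. Let $\Phi$ be the joint cumulant generating function. On the polydisc of half the radius, Cauchy's estimates give
\[
|\partial_j\partial_k\partial_l\Phi|\le C(Db)^2\min(\mu_j,\mu_k,\mu_l).
\]
The point $z_k=\lambda_k/\sqrt{V_k}$ lies in this polydisc. The third order Taylor remainder there is at most
\[
C(Db)^2\Lambda(\log N)^3\max_{j,k,l}\frac{\min(V_j,V_k,V_l)}{\sqrt{V_jV_kV_l}}=O(N^{-1/9}).
\]
The mean and variance of $\wt Z$ differ from those of $Z$ by $O(N^{-1})$. This proves \eqref{E:Laplace}, and Chernoff's bound gives \eqref{E:Tail}.
\end{proof}

The next lemma is rough. Its purpose is to let us round parameters to a grid.

\begin{lemma}\label{L:Rough}
Eventually, for all $0\le m\le n\le N$ and $I\in\cI$,
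\[
|S_n(I)-S_m(I)|\le\Lambda\big(\sqrt{(n-m)|I|}+N^{1/8}\big).
\]
\end{lemma}

\begin{proof}
Divide $J$ into equal parts of length between $1/N$ and $2/N$. For intervals with endpoints in this grid, use \eqref{E:Tail} with $V=C\Lambda(n-m)|I|+N^{1/4}$ and $x=\log N$. There are $O(N^4)$ choices, so the Borel--Cantelli lemma applies.

Now let $t_-\le t\le t_+$ for neighboring grid points $t_\pm$. Eventually $\cP(W_N)\le2N$, and then monotonicity gives
\[
-4\le S(A,(t_-,t])\le S(A,(t_-,t_+])+4\qquad\text{for all } A\subseteq W_N .
\]
This extends the bound to all $I$. The constants are absorbed because $\sqrt\Lambda\log N=o(\Lambda)$.
\end{proof}

\begin{lemma}\label{L:Loglog}
There is a constant $C$ with the following property. Let $J_N\in\cI$ be deterministic, with $H=|J_N|\ge N^{-2/3}$. Eventually, for all $0\le m\le n\le N$ and all $I\in\cI$ with $I\subseteq J_N$,
\[
|S_n(I)-S_m(I)|\le Cb_N\|S_n(I)-S_m(I)\|_2+\sqrt{NH}.
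\]
\end{lemma}

\begin{proof}
Round $m$ and $n$ to a grid of mesh $\asymp N/\Lambda^3$. Round the endpoints of $I$ to a grid of mesh $\asymp H/\Lambda^3$. By Lemma~\ref{L:Rough}, the left side changes by $o(\sqrt{NH})$. The $L^2$ norm changes by $O(\sqrt{NH}/\Lambda)$.

There are $O(\Lambda^{12})$ grid choices. For each of them use \eqref{E:Tail} with $V=\V(S_n(I)-S_m(I))+NH/\Lambda$ and $x=Cb_N$. The total failure probability is $O(\Lambda^{12}(\log N)^{-C^2})$. For large $C$ this is summable over powers of two.
\end{proof}

For $p\in[p_0,p_1]$ and $u\in\R$ define
\[
X_n(p)=\frac{S_n(p)}{\sqrt n\,b_n},\qquad Y_n(u)=\frac{S_n(p)-S_n(p-uh_n)}{\sqrt{nh_n}\,b_n}.
\]

\begin{proposition}\label{P:LIL}
\begin{itemize}
\item[(i)] For each $p$, the set of limit points of $X_n(p)$ is almost surely $[-\sigma(p),\sigma(p)]$. For continuous $w\ge0$ on $[p_0,p_1]$, almost surely
\[
\limsup_{n\to\infty}\ \sup_{p\in[p_0,p_1]}w(p)|X_n(p)|=\max_{[p_0,p_1]}w\sigma .
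\]
\item[(ii)] Assume \eqref{T} and fix $p$. For each $u\ne0$, the set of limit points of
\[
\big(X_n(p)/\sigma(p),\ Y_n(u)/\sqrt{\theta(p)|u|}\big)
\]
is almost surely the closed unit disc. For $a,\delta>0$, almost surely
\begin{equation}\label{E:Equi}
\limsup_{n\to\infty}\ \sup\{|Y_n(u)-Y_n(u')|:|u|,|u'|\le a,\ |u-u'|\le\delta\}\le C\sqrt\delta .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{L:Loglog} in two ways: with $J_N=[0,\max J]$, and with $J_N$ an interval of length a constant times $h_N$ centered at $p$. The second choice gives \eqref{E:Equi}. The first shows that, for small $\delta$,
\[
\limsup_n\sup_{|s-t|\le\delta}|X_n(s)-X_n(t)|\le C\omega(\delta)^{1/2}.
\]
So the uniform statement in (i) follows from the pointwise one.

Let $Z_n$ denote $X_n(p)/\sigma(p)$ in case (i), and the displayed vector in case (ii). By Lemma~\ref{L:Loglog}, $Z_n$ is almost surely bounded. The covariance matrix of $b_nZ_n$ tends to the identity. Indeed, by \eqref{E:Cross} its off-diagonal entry is $O(\omega(h_n)/\sqrt{h_n})$.

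\emph{No limit point lies outside the unit ball.} Fix a unit vector $e$ and $\delta\in(0,1)$. By \eqref{E:Laplace} with $N=n$, for large $n$,
\[
\p(\langle e,\wt Z_n\rangle>1+\delta)\le(\log n)^{-1-\delta}.
\]
This is summable along $n_j=\lfloor(1+\delta)^j\rfloor$. For $n_j\le n\le n_{j+1}$, the normalizations and $h_n$ change by a factor $1+O(\delta)$. Lemma~\ref{L:Loglog} therefore gives $|Z_n-Z_{n_j}|\le C\sqrt\delta$ for large $j$. Let $\delta\downarrow0$, and let $e$ run through a countable dense set.

\emph{Every $x$ with $|x|<1$ is a limit point.} Put $N_k=2^{\lfloor k\log k\rfloor}$ and $b=b_{N_k}$. Define $Z_k'$ like $Z_{N_k}$, but from truncated sums over $\Wc_{N_k}\setminus\Wc_{2N_{k-1}}$. For large $k$ the $Z_k'$ depend on disjoint regions, and so they are independent. Since $N_{k-1}/N_k\to0$, Lemma~\ref{L:Loglog} gives $Z_{N_k}-Z_k'\to0$ almost surely. Moreover, \eqref{E:Laplace} gives
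\[
\log\E\exp(b^2\langle y,Z_k'\rangle)=b^2(|y|^2/2+o(1))\qquad\text{for each fixed }y.
\]
Let $\mathbb Q_k$ have density proportional to $\exp(b^2\langle x,Z_k'\rangle)$. Under $\mathbb Q_k$, the same formula holds with $Z_k'-x$ in place of $Z_k'$. Hence $\mathbb Q_k(|Z_k'-x|\le\delta)\to1$. Undoing the change of measure,
\[
\p(|Z_k'-x|\le\delta)\ge\exp\big(-b^2(|x|^2/2+\delta+o(1))\big)=k^{-|x|^2-2\delta-o(1)}.
\]
For small $\delta$ these probabilities are not summable. The second Borel--Cantelli lemma completes the proof.
\end{proof}

We now determine the oscillations of $S_n$ from both sides.

\begin{proposition}\label{P:Osc}
Let $\delta\in(0,1)$ and $\gamma\in(0,1/2]$. For every sufficiently small $\eps>0$, the following statements hold almost surely for all large $n$.
\begin{itemize}
\item[(i)] Every $I\in\cI$ with $|I|\le n^{-1/2+\eps}$ satisfies
\[
|S_n(I)|\le(1+\delta)\sqrt{nv(I)\log n}+n^{1/4-\eps}.
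\]
\item[(ii)] Let $K\subseteq J$ be any interval of length $n^{-\eps}$, and let $n^{-\gamma-\eps}\le h\le n^{-\gamma+\eps}$. Then some $I=(s,s+h]\subseteq K$ satisfies
\[
S_n(I)\ge(1-\delta)\sqrt{2\gamma\,nv(I)\log n}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Round $n$ to a grid of mesh $\asymp N^{1-5\eps}$, and the endpoints of $I$ to a grid of mesh $\asymp N^{-1/2-4\eps}$. This changes $S_n(I)$ and $\sqrt{nv(I)\log n}$ by $O(\Lambda N^{1/4-2\eps})$. There are $O(N^{1/2+14\eps})$ grid choices. Apply \eqref{E:Tail} to each of them, with $V=\V S_n(I)\sim nv(I)$ and $x^2=(1+30\eps)\log N$. The total failure probability is $O(N^{-\eps})$, which is summable over powers of two.

(ii) Fix $\tau\in(0,1/8)$, and put $m=\lfloor N^{\gamma-4\eps}\rfloor$ and $\lambda^2=2(1-4\tau)\log m$. We first fix $n\in[N/2,N]$ and disjoint intervals $I_1,\dots,I_m\in\cI$ of a common length $h\in[N^{-\gamma-\eps},N^{-\gamma+2\eps}]$. Set $Z_j=\wt S_n(I_j)/\sqrt{\V S_n(I_j)}$. We claim that
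\begin{equation}\label{E:Max}
\p\big(\max_jZ_j<(1-\tau)\lambda\big)=O(m^{-\tau^2/2}).
\end{equation}

Let $c_{ij}$ be the correlation of $S_n(I_i)$ and $S_n(I_j)$. Apply \eqref{E:Cross} with $g'=\sum_j\operatorname{sgn}(c_{ij})g_{I_j}$, which is bounded by $2$. All the variances are at least $nh/3$, so $\sum_j|c_{ij}|\le\Lambda$ for each $i$. Define
\[
G_j=e^{\lambda Z_j-\lambda^2/2}\,\1{|Z_j-\lambda|\le\tau\lambda}.
\]
Use \eqref{E:Laplace} at the parameters $\lambda$ and $(1\pm\tau)\lambda$. The last two show that the indicator removes at most $3e^{-\tau^2\lambda^2/2}$ from the expectation. Hence $\E G_j=1+O(m^{-\tau^2/2})$.

If $|c_{ij}|\le m^{-\tau}$, we drop the indicators, and \eqref{E:Laplace} gives
\[
\E G_iG_j\le\exp\big(\lambda^2c_{ij}+O(N^{-1/9})\big)\le1+O(m^{-\tau/2}).
\]
There are at most $\Lambda m^{1+\tau}$ other pairs, including the diagonal ones. For these,
\[
\E G_iG_j\le e^{(1/2+\tau)\lambda^2}\E G_i\le2m^{1-2\tau}.
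\]
Thus $\V(\sum_jG_j)=O(m^{2-\tau^2/2})$. Chebyshev's inequality gives $\p(\sum_jG_j=0)=O(m^{-\tau^2/2})$, which proves \eqref{E:Max}.

To make the statement uniform, we use three grids. Partition $J$ into intervals of length between $N^{-\eps}/4$ and $N^{-\eps}/2$; every $K$ contains one of them. Take a grid for $n$ of mesh $\asymp N/\Lambda^3$. Take a geometric grid for $h$ of ratio $1+\Lambda^{-3}$. Each interval of the partition has room for $m$ disjoint intervals of length $h$, since $mh\le N^{-2\eps}$.

There are $O(N^\eps\Lambda^7)$ grid triples. If $\eps<(\gamma-4\eps)\tau^2/2$, then \eqref{E:Max} and the Borel--Cantelli lemma show that eventually $\max_jZ_j\ge(1-\tau)\lambda$ for all of them.

For general $n$ and $h$, round both up to the grid, and shorten the resulting interval to length $h$. By Lemma~\ref{L:Rough}, this changes $S_n(I)$ by $o(\sqrt{nh})$. It also changes $\sqrt{nv(I)}$ by $o(\sqrt{nh})$. Both errors are negligible because $v(I)\ge h/2$. Finally, $(1-\tau)\lambda\ge(1-\delta/2)\sqrt{2\gamma\log N}$ if $\tau$, and then $\eps$, are small enough.
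\end{proof}

\subsection{The remainder of the Bahadur representation}

Some point of $\cP\cap\Wc_n$ fails to be $r_n$-stable with probability at most $n\phi(r_n)=O(n^{-3})$. So, almost surely for large $n$,
\begin{equation}\label{E:Fhat}
\wh F_n(\psi_t)=t+S_n(t)/M_n,\qquad t\in J.
\end{equation}
Poisson concentration also gives $M_n/n=1+O(\Lambda(n^{-1/2}+n^{-1/d}))$ almost surely.

\begin{lemma}\label{L:Reduce}
Let $\eta=1/(10d)$. Almost surely, uniformly in $p\in[p_0,p_1]$,
\[
nR_n(p)=S_n(p)-S_n\big(p-S_n(p)/n\big)+O(n^{1/4-\eta}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Rough}, $\sup_{t\in J}|S_n(t)|=O(\Lambda\sqrt n)$. So $\wh\psi_{p,n}=\psi_u$ for some $u\in J$ with $|u-p|=O(\Lambda n^{-1/2})$.

Ties can make the jumps of $\wh F_n$ larger than $1/M_n$. However, Lemma~\ref{L:Rough} applied to arbitrarily short intervals bounds the jump at $\psi_u$ by $O(\Lambda n^{-7/8})$. Therefore
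\[
u-p=-S_n(u)/M_n+O(\Lambda n^{-7/8}).
\]
By \eqref{D}, $f(\psi_p)(\psi_u-\psi_p)=u-p+O(\Lambda^2/n)$. Consequently
\[
R_n(p)=(S_n(p)-S_n(u))/M_n+O(\Lambda n^{-7/8}).
\]
Lemma~\ref{L:Rough} gives $S_n(p)-S_n(u)=O(\Lambda^2n^{1/4})$. It follows that
\[
u=p-S_n(p)/n+O\big(\Lambda^2(n^{-3/4}+n^{-1/2-1/d})\big).
\]
A last application of Lemma~\ref{L:Rough} lets us replace $u$ by $p-S_n(p)/n$, at a cost $O(\Lambda^2(n^{1/8}+n^{1/4-1/(2d)}))$ in $S_n(u)$. Replacing $M_n$ by $n$ also costs $O(n^{1/4-\eta})$.
\end{proof}

\begin{lemma}\label{L:TwoSided}
Let $\delta\in(0,1/2)$. For every sufficiently small $\eps>0$, the following statements hold almost surely for all large $n$.
\begin{itemize}
\item[(i)] For $p\in[p_0,p_1]$, let $I_p\in\cI$ be the interval with endpoints $p$ and $p-S_n(p)/n$. Then
\[
n|R_n(p)|\le(1+\delta)\sqrt{nv(I_p)\log n}+2n^{1/4-\eps}.
\]
\item[(ii)] Let $K\subseteq[p_0,p_1]$ be a closed interval of length $n^{-\eps}$. If $t\in K$ and $|S_n(t)|\ge n^{1/2-\eps/4}$, then
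\[
n\Delta_n\ge(1-2\delta)\inf\big\{\sqrt{nv(I)\log n}:I\subseteq K,\ |I|=|S_n(t)|/n\big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eps<\eta$. Part (i) follows from Lemma~\ref{L:Reduce} and Proposition~\ref{P:Osc}(i).

For (ii), let $h=|S_n(t)|/n$, and let $I=(s,s+h]\subseteq K$ be given by Proposition~\ref{P:Osc}(ii) with $\gamma=1/2$. Choose $p=s+h$ if $S_n(t)>0$, and $p=s$ otherwise. Lemma~\ref{L:Rough} gives $S_n(p)-S_n(t)=O(\Lambda n^{1/2-\eps/2})$. So $p-S_n(p)/n$ is within $O(\Lambda n^{-1/2-\eps/2})$ of the other endpoint of $I$. By Lemmas~\ref{L:Rough} and~\ref{L:Reduce},
\[
n|R_n(p)|\ge S_n(I)-O(\Lambda^2n^{1/4-\eps/4}).
\]
The error is negligible, since $\sqrt{nv(I)}\ge n^{1/4-\eps/8}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}]
\emph{Parts (i) and (ii).} By Proposition~\ref{P:LIL}(i), $\sup_p|I_p|\le Ch_n$ for large $n$. Proposition~\ref{P:Var} then gives $v(I_p)\le Ch_n\log n$. Under \eqref{E} it also gives $v(I_p)\le Ch_n(\log n)^{d/\alpha}$. Inserting these bounds in Lemma~\ref{L:TwoSided}(i) proves the uniform statements.

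For fixed $p$, apply Lemma~\ref{L:Loglog} to an interval $J_N$ of length $Ch_N$ centered at $p$. By \eqref{E:kappa}, $\bar v(I_p)\le Ch_n\log n$, so $|S_n(I_p)|\le Cb_n\sqrt{nh_n\log n}$. Lemma~\ref{L:Reduce} gives the pointwise bound.

\emph{Part (iii).} Let $t$ maximize $\sigma$ on $[p_0,p_1]$. Along a random subsequence, $|S_n(t)|/n\sim\sigma(t)h_n$. Apply Lemma~\ref{L:TwoSided}(ii) along this subsequence, use $v(I)\ge(1-o(1))|I|$, and let $\delta\downarrow0$.

\emph{Part (iv).} We construct a score that is constant on dense clusters and whose values near $1/2$ come only from large clusters.

For $x\in M$, let $s(x)$ be the least integer $s\ge1$ with $\#(M\cap B(x,s))<2w_ds^d$, and let $s(x)=\infty$ if there is none. Then $\p^0(s(0)>k)\le Ce^{-ck^d}$. Join two points of $M$ if their distance is at most one. Call a connected component $\mathcal C$ \emph{dense} if $2\le\#\mathcal C<\infty$ and $\mathcal C\subseteq B(x,s(x))$ for every $x\in\mathcal C$. Define
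\[
\zeta(x)=\begin{cases}\#\mathcal C+\min\{\|y-y'\|:y,y'\in\mathcal C,\ y\ne y'\}&\text{if $x$ lies in a dense component }\mathcal C,\\ -\operatorname{dist}(x,M\setminus\{x\})&\text{otherwise.}\end{cases}
\]
The distribution function $G$ of $\zeta(0)$ under $\p^0$ is continuous, because interpoint distances almost surely avoid any given countable set. Let $\xi$ be the fractional part of $G(\zeta)+1/2$. It is uniformly distributed on $[0,1]$, so \eqref{D} holds.

We check \eqref{S}. The configuration in $B(x,s(x)+1)$ decides whether the component of $x$ lies in $B(x,s(x))$. If it does not, the component is not dense. If it does, its diameter is at most $2s(x)$, and the configuration in $B(x,3s(x))$ decides whether it is dense. So $x$ is stable at the larger of $3s(x)$ and its nearest neighbor distance. This gives \eqref{S} with $\alpha=d$.

Next we show that large dense components are not too rare. For $j\ge2$, take a cube with a corner at the origin, made of $j^d$ subcubes of side $1/(2\sqrt d)$. With probability at least $\exp(-Cj^d)$, each subcube contains at least $2w_d$ points, and no point outside the cube lies within distance one of it. On this event the points of the cube form one component, of diameter at most $j/2$. For each of its points $x$ and each integer $s\le j/2$, the ball $B(x,s)$ contains $s^d$ subcubes. Hence $s(x)>j/2$, and the component is dense. Therefore $1-G(k)\ge e^{-Ck}$ for large $k$.

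Now let $K=[1/2-n^{-\eps},1/2]$. If $\xi(0)\in K$, then almost surely $G(\zeta(0))\ge1-n^{-\eps}$, and so $\zeta(0)\ge c\eps\log n$. All points of a dense component have the same score. Thus $\nu\ge c\eps\log n-1$ on this event. By Proposition~\ref{P:Var}(ii),
\[
v(I)\ge c'|I|\log n\qquad\text{for all } I\subseteq K.
\]
Apply Lemma~\ref{L:TwoSided}(ii) with $t=1/2$, along a subsequence on which $|S_n(1/2)|/n\sim\sigma(1/2)h_n$. Since $\sigma(1/2)>0$, we get $n\Delta_n\ge c\sqrt{nh_n}\log n$ infinitely often. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Exact}]
\emph{Part (i).} Put $\Theta_n=\sup_{p\in[p_0,p_1]}\theta(p)|S_n(p)|$. Proposition~\ref{P:Osc}(ii), applied with an arbitrarily small $\gamma$, shows that
\begin{equation}\label{E:NotSmall}
\Theta_n\ge n^{1/2-\eps'}\quad\text{for all large $n$, almost surely, for every }\eps'>0.
\end{equation}
By \eqref{T}, $nv(I_p)\le(1+o(1))\Theta_n$ uniformly in $p$. Lemma~\ref{L:TwoSided}(i) and \eqref{E:NotSmall} give
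\[
\limsup_n\frac{n\Delta_n}{\sqrt{\Theta_n\log n}}\le1+\delta .
\]

For the converse, choose $t=t_n$ with $\theta(t)|S_n(t)|\ge(1-1/n)\Theta_n$, and choose $K$ containing $t$. By \eqref{E:NotSmall}, Lemma~\ref{L:TwoSided}(ii) applies. Every interval in the infimum there satisfies $nv(I)=(1+o(1))\Theta_n$, by \eqref{T} and the continuity of $\theta$. So the lower limit of the same quotient is at least $1-2\delta$.

Letting $\delta\downarrow0$ gives $n\Delta_n\sim\sqrt{\Theta_n\log n}$. By \eqref{E:Fhat}, this is \eqref{E:Ratio}. Proposition~\ref{P:LIL}(i) with $w=\theta$ then gives \eqref{E:Limsup}.

\emph{Part (ii).} Write $X_n$, $\sigma$ and $\theta$ for their values at $p$. Lemma~\ref{L:Reduce} says that
\[
R_n(p)=n^{-3/4}(2\log\log n)^{3/4}\big(Y_n(X_n)+o(1)\big).
\]
Use Proposition~\ref{P:LIL}(ii) for a countable dense set of $u$ that contains $\sigma/\sqrt3$. By \eqref{E:Equi}, every limit point $(u,y)$ of the bounded sequence $(X_n,Y_n(X_n))$ satisfies
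\[
y^2\le\theta|u|(1-u^2/\sigma^2).
\]
The right side is largest at $u=\sigma/\sqrt3$, where it equals $2\cdot3^{-3/2}\theta\sigma$. For this $u$, Proposition~\ref{P:LIL}(ii) and \eqref{E:Equi} show that both extreme values of $y$ occur. Thus $\limsup_n\pm Y_n(X_n)=2^{1/2}3^{-3/4}\sqrt{\theta\sigma}$, as required.
\end{proof}

\subsection{Homogeneous scores}

\begin{proof}[Proof of Theorem~\ref{T:Hom}]
Replacing $\xi$ by $\operatorname{sgn}(\xi)|\xi|^{d/\gamma}$, we may assume $\gamma=d$. We work under $\p^0$. Let $y_0=0,y_1,y_2,\dots$ be the points in order of distance from the origin, and put $T_k=\|y_k\|$. For $k\ge1$, the variable $\Gamma_k=w_dT_k^d$ has the Gamma law with shape $k$. It is independent of the rescaled configuration
\[
\eta_k=T_k^{-1}\{y_0,\dots,y_k\}.
\]

For $j\ge0$, let $E_j=\{y_j\in\Pi\}$ and $q_j=\xi(y_j)/\xi(0)$. Let $K_j$ be the least $k\ge\max(j,1)$ such that $T_k\ge2T_j$ and both $0$ and $y_j$ are $T_k/2$-stable. Stability is covariant under dilations, and all the balls involved lie in $B(0,T_k)$. Therefore $\{K_j=k\}$ is determined by $\eta_k$. On this event, $E_j$ and $q_j$ are also determined by $\eta_k$, and
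\[
\xi(0)=\Gamma_k\chi_k,\qquad\text{where }\chi_k=\xi(0,\eta_k)/w_d>0 .
\]

\emph{Step 1: summability.} We show that
\begin{equation}\label{E:Sum}
\E^0K_0^2<\infty,\qquad\sum_{j\ge0}\E^0[K_j\mathbf 1_{E_j}]<\infty .
\end{equation}
Let $H_k$ be the event that some point of $B(0,T_k)$ is not $T_k/3$-stable. To bound its probability, write $\p^0$ as an expected sum over the points of a cell, and apply Cauchy--Schwarz. For $s\ge1$ and $s'>0$ this gives
\[
\p^0(\text{some point of $B(0,s)$ is not $s'$-stable})\le C(s^d\phi(s'))^{1/2}.
\]
We have $k/2\le\Gamma_k\le2k$ outside an event of probability $O(e^{-ck})$. Hence $\p^0(H_k)=O(k^{-q})$ for every $q$.

For $j\ge1$ we have $E_j\subseteq H_j$. For $k\ge\max(j,1)$ we have $\{K_j>k\}\subseteq H_k\cup\{\Gamma_k<2^dw_dT_j^d\}$. The last event has probability $O(e^{-ck})$ when $k\ge2^{d+2}j$. So $\E^0K_j^2\le C(1+j^2)$, and Cauchy--Schwarz gives \eqref{E:Sum}.

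\emph{Step 2: densities.} Put $\varphi_k(u)=u^ke^{-u}/(k-1)!$. For a Borel set $D$, the independence of $\Gamma_k$ and $\eta_k$ shows that the measure $\p^0(E_j,\ q_j\in D,\ \xi(0)\in dx)$ has the density
\[
f_{j,D}(x)=\frac1x\sum_{k\ge1}\E^0\big[\1{E_j,\ K_j=k,\ q_j\in D}\,\varphi_k(x/\chi_k)\big],\qquad x>0 .
\]
We have $0<\varphi_k\le k$ and $|u\varphi_k'(u)|=k|\varphi_k(u)-\varphi_{k+1}(u)|\le k(k+1)$. By \eqref{E:Sum} and dominated convergence, $f=f_{0,\R}$ is positive and continuously differentiable on $(0,\infty)$. This proves \eqref{D}.

For the same reason, $f_*=\sum_{j\ge0}f_{j,\{1\}}$ is continuous. Almost surely only linked points can tie. So $f_*$ is the density of the measure $\E^0[\nu;\ \xi(0)\in dx]$.

\emph{Step 3: the tie condition.} For $I=(s,t]\subseteq J$,
\[
\kappa(I)=\sum_{j\ge0}\p^0\big(E_j,\ U(0)\in I,\ U(y_j)\in I\big).
\]
The outcomes with $q_j=1$ contribute $\int_{\psi_s}^{\psi_t}f_*$. For all other outcomes, both scores lie in $(\psi_s,\psi_t]$, which forces $0<|q_j-1|\le C|I|$. By Step 2, these outcomes contribute at most
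\[
C|I|\sum_{j\ge0}\E^0\big[K_j\1{E_j,\ 0<|q_j-1|\le C|I|}\big].
\]
By \eqref{E:Sum} and dominated convergence this is $o(|I|)$, uniformly in the position of $I$. In view of \eqref{E:kappa}, condition \eqref{T} holds with $\theta(t)=f_*(\psi_t)/f(\psi_t)$.
\end{proof}

\section{Auxiliary results}\label{S:Aux}

For a cube $Q$, let $T(Q,s)$ be the number of points of $\cP\cap Q$ that are not $s$-stable. The next lemma gives this number an exponential moment, however small $\alpha$ is.

\begin{lemma}\label{L:Multi}
Assume \eqref{S}, and let $q\ge2$ be an integer. There are $\lambda>0$ and $k_0$ such that
\[
\E\exp\big(\lambda T([0,2^{qk})^d,2^k)\big)\le e\qquad\text{for all }k\ge k_0 .
\]
\end{lemma}

\begin{proof}
Put $s_k=2^k$, $L_k=s_k^q$ and $T_k=T([0,L_k)^d,s_k)$. Suppose that $\E e^{\lambda_kT_k}\le e$ for some $\lambda_k>0$.

We first enlarge the cube. Let $T'=T([0,L_{k+1})^d,s_k)$. Every point lies in exactly $L_k^d$ integer translates of $[0,L_k)^d$. Hence
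\[
L_k^dT'\le\sum_zT(z+[0,L_k)^d,s_k),
\]
where the sum has at most $(L_k+L_{k+1})^d$ terms. Terms whose indices are congruent modulo $L_k+2s_k$ are independent. Apply H\"older's inequality to the $(L_k+2s_k)^d$ residue classes. With $\lambda_k'=\lambda_k(1+2s_k/L_k)^{-d}$ we obtain
\[
\E e^{\lambda_k'T'}\le\big(\E e^{\lambda_kT_k}\big)^{(L_k+L_{k+1})^d/(L_k+2s_k)^d}\le C_q:=\exp\big((1+2^q)^d\big).
\]

We then enlarge the radius. We have $T_{k+1}\le T'$ and $\p(T_{k+1}>0)\le L_{k+1}^d\phi(s_{k+1})$. With $\lambda_{k+1}=(1-k^{-2})\lambda_k'$, H\"older's inequality gives
\[
\E e^{\lambda_{k+1}T_{k+1}}\le1+C_q\big(L_{k+1}^d\phi(s_{k+1})\big)^{1/k^2}.
\]
The right side is at most $e$ for all $k\ge k_0$, where $k_0\ge2$ does not depend on $\lambda_k$.

Since $T_{k_0}$ is bounded by a Poisson variable, the induction can be started with a small $\lambda_{k_0}>0$. The product of the factors $(1-k^{-2})(1+2s_k/L_k)^{-d}$ is positive. So $\lambda=\inf_k\lambda_k>0$.
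\end{proof}

The last lemma is a version of the standard cluster expansion bound, proved by the induction of \cite{Dob}.

\begin{lemma}\label{L:Cluster}
Let $(\mathcal G_i)$ be $\sigma$-fields indexed by the vertices of a finite graph whose closed neighborhoods have at most $D$ vertices. Assume that disjoint vertex sets with no edge between them generate independent $\sigma$-fields. For $k=1,2$, let $X_{i,k}$ be real and $\mathcal G_i$-measurable with $|X_{i,k}|\le b$, and put $\mu_k=\sum_i\E|X_{i,k}|$. Then
\[
\Phi(z_1,z_2)=\log\E\exp\Big(\sum_i(z_1X_{i,1}+z_2X_{i,2})\Big)
\]
is analytic on the polydisc $|z_1|,|z_2|<1/(100Db)$, and $|\partial_k\Phi|\le3\mu_k$ there.
\end{lemma}

\begin{proof}
Put $\chi_i=\exp(z_1X_{i,1}+z_2X_{i,2})-1$, so that $|\chi_i|\le1/(48D)$. For a vertex set $A$, let $Z(A)=\E\prod_{j\in A}(1+\chi_j)$. We prove by induction on $\#A$ that $Z(A)\ne0$ and that
\begin{equation}\label{E:Ind}
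\Big|\E\Big[Y\prod_{j\in A}(1+\chi_j)\Big]\Big|\le2\,\E|Y|\,|Z(A)|
\end{equation}
for every $i\notin A$ and every bounded $\mathcal G_i$-measurable $Y$. The case $A=\emptyset$ is clear.

Assume the claim for all proper subsets $A'$ of $A$. Taking $Y=\chi_j$ with $j\in A\setminus A'$ gives
\begin{equation}\label{E:Step}
|Z(A'\cup\{j\})|\ge\big(1-1/(24D)\big)|Z(A')|.
\end{equation}
In particular, $Z(A)\ne0$. Now expand the product in \eqref{E:Ind}, and group the terms by the connected component $\mathcal C$ of $i$. Let $\overline{\mathcal C}$ be the closed neighborhood of $\mathcal C$. By independence, the expectation equals
\[
\sum_{\substack{\mathcal C\text{ connected}\\ i\in\mathcal C\subseteq A\cup\{i\}}}\E\Big[Y\prod_{j\in\mathcal C\setminus\{i\}}\chi_j\Big]\,Z(A\setminus\overline{\mathcal C}).
\]
At most $(eD)^{l-1}$ connected sets of size $l$ contain $i$; see \cite[Lemma 2.1]{BCKL}. For each of them, \eqref{E:Step} gives $|Z(A\setminus\overline{\mathcal C})|\le(24/23)^l|Z(A)|$. Since $\sum_{l\ge1}(e/48)^{l-1}(24/23)^l<2$, inequality \eqref{E:Ind} follows.

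Thus the Laplace transform has no zero in the polydisc, and $\Phi$ is analytic. To bound $\partial_k\Phi$, apply \eqref{E:Ind} with $Y=X_{i,k}(1+\chi_i)$ and with $A$ the set of all other vertices. Then use \eqref{E:Step} and sum over $i$.
\end{proof}

\end{document}
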